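\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\bE}{\mathbf E}
\newcommand{\bV}{\mathbf V}
\newcommand{\sk}{\mathsf k}
\newcommand{\tF}{\widetilde{\mathcal F}_{\bi,\ba}}
\newcommand{\TB}{\mathcal T_r^*\mathcal B_N^r}
\newcommand{\blambda}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
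\newcommand{\bkappa}{{\boldsymbol\kappa}}
\newcommand{\brho}{{\boldsymbol\rho}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A product of minors and Lusztig's convolution diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Finkelberg and Ionov that all
of Lusztig's iterated convolution diagrams for a cyclic quiver are Frobenius
split. The splitting comes from an explicit product of minors. The same
minors yield the higher cohomology vanishing for all dominant weights, and
hence the positivity of the multivariable Kostka-Shoji polynomials.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be the cyclic quiver with $r$ vertices. To a sequence $\bi$ of
vertices and a sequence $\ba$ of positive integers, G.~Lusztig~\cite{lu91}
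attached a vector bundle $\tF$ over a product of partial flag varieties, the
iterated convolution diagram. According to M.~Finkelberg and
A.~Ionov~\cite[Theorem~5.1]{fi}, it is Frobenius split. Their proof realizes
$\tF$ as an open part of a variety of flags of lattices~\cite{lu90}, dominates
the latter by a Bott-Samelson variety of affine type $A$, and invokes
O.~Mathieu's splitting theorem~\cite{ma}. We know of no other proof in this
generality. For the periodic diagram $\TB$, which governs the Kostka-Shoji
polynomials, they have a second argument~\cite[Theorem~4.1]{fi}, resting on the
iterated residues of V.~B.~Mehta and W.~van der Kallen~\cite{mk}. For $r=1$,
when $\tF$ is the cotangent bundle of a partial flag variety, splittings are
also constructed in~\cite{klt},~\cite{vdk},~\cite{ks},~\cite{ta}.

We write down a splitting for all $(\bi,\ba)$ directly. Each arrow of $Q$ gives
a block matrix with a staircase of zeros. The staircase cuts the diagonals of
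this matrix into segments, and we multiply the minors spanned by the segments.
Block multiplication shows that the product is an anticanonical section.
Expansion along the first row shows that its leading monomial on the open cell
is the product of all the coordinates. These two facts imply the theorem. No
variety has to be known to be split beforehand, and there are no
compactifications, loop groups, Schubert varieties or residues. From the theory
of Frobenius splitting we take only the formula for the Cartier trace.

Several ingredients have earlier sources. Splitting by a product of minors goes
back to~\cite{mk}; subspaces of staircase shape are treated there and
in~\cite{vdk} by successive residues. For $r=1$ our block matrix is, up to
rearrangement and a change of frame, the one of A.~Knutson and
S.~Sam~\cite{ks}, who use it to identify charts of
$GL_n/B\times\operatorname{Mat}_n$ with Bruhat cells of $GL_{2n}$. This is the
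work closest to ours; see also~\cite{lt10} for a splitting of $(SL_n/B)^2$ by
minors of a matrix of doubled size. The leading monomial criterion is due to
Knutson~\cite[Theorem~5]{kn}, and we include its short proof. What we add is
the cutting of the diagonals, which produces the section on the vector bundle
itself, in closed form.

The factors of this section also give the higher cohomology vanishing for all
dominant weights. For $\TB$ this is~\cite[Conjecture~6.2]{fi}, known over $\BC$
by a theorem of D.~Panyushev~\cite{pa}, see~\cite{hu}. For $r=1$ it was proved
by S.~Kato~\cite{ka} by means of affine Demazure modules; see
also~\cite{gr},~\cite{ta}. We treat it in Section~\ref{S:van}, which is not
needed for the splitting theorem.

\section{Lusztig's convolution diagram}

Unless stated otherwise, the base field is $\sk=\overline{\BF}_p$, for an
arbitrary prime $p$.

\subsection{Flags and staircases}\label{SS:flags}
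The quiver $Q$ has vertices $s\in\BZ/r\BZ$, $r\geq1$, and arrows $s\to s-1$.
Fix $\bi=(s_1,\ldots,s_\ell)$ and $\ba=(a_1,\ldots,a_\ell)$. Let
$\bV=\bigoplus_s\bV_s$, where $\bV_s$ has dimension
$d_s=\sum_{l\colon s_l=s}a_l$ (possibly zero). The group $G=\prod_sGL(\bV_s)$
acts on $\bE=\bigoplus_s\Hom(\bV_s,\bV_{s-1})$ by conjugation. A flag of type
$(\bi,\ba)$ is a chain of graded subspaces
$\bV=\bV^0\supset\ldots\supset\bV^\ell=0$ in which $\bV^{l-1}/\bV^l$ has
dimension $a_l$ and lives at the vertex $s_l$. The variety $\tF$ consists of
the pairs formed by such a flag and an element $A\in\bE$ with
$A\bV^{l-1}\subset\bV^l$ for all $l$.

Fix one flag $\bV^\bullet$. Let $P\subset G$ be its stabilizer and
$\fn\subset\bE$ the fiber over it, so that $\tF=G\times^P\fn$. Choose an
ordered homogeneous basis of $\bV$ such that each $\bV^l$ is spanned by an
initial segment. Let $v^{(s)}_1,\ldots,v^{(s)}_{d_s}$ be the basis vectors
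lying in $\bV_s$, in the induced order. For
$v^{(s)}_j\in\bV^{l-1}\setminus\bV^l$ put $h_s(j)=\dim(\bV^l\cap\bV_{s-1})$.
Then $\fn$ consists of the collections $A=(A_s)$ of
$d_{s-1}\times d_s$-matrices such that
\begin{equation}\label{E:stair}
(A_s)_{ij}=0\ \text{ for }\ i>h_s(j),\qquad\text{where}\quad
h_s(1)\leq\ldots\leq h_s(d_s).
\end{equation}
Let $B\subset P$ be the group of upper triangular elements of $G$. We will work
on the smooth variety
\[
X=G\times^B\fn,
\]
the quotient of $G\times\fn$ by the action
$(g_s,A_s)_s\cdot b=(g_sb_s,\,b_{s-1}^{-1}A_sb_s)_s$. The projection
$\pi\colon X\to\tF$ is a locally trivial fibration with fiber $P/B$, so
$\pi_*\CO_X=\CO_{\tF}$.

\subsection{Line bundles}\label{SS:line}
Let $x^{(s)}_j$ be the character $b\mapsto(b_s)_{jj}$ of $B$. For a collection
of integers $\bmu=(\mu^{(s)}_j)$ put $x^\bmu=\prod(x^{(s)}_j)^{\mu^{(s)}_j}$.
We write $\CO(\bmu)$ for the line bundle on $G/B$ associated with the character
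$x^{-\bmu}$, and for its pullback to $X$. Its sections over $X$ are the
functions $F$ on $G\times\fn$ \emph{of weight} $x^\bmu$, that is, satisfying
$F(y\cdot b)=x^\bmu(b)F(y)$.

The tangent bundle of $X$ is an extension of the bundle associated with the
$B$-module $\fg/\fb$ by the one associated with $\fn$. Hence
$\omega_X^{-1}\simeq\CO(\bkappa)$, where
\begin{equation}\label{E:kappa}
x^\bkappa=\det(\fg/\fb\oplus\fn)^{-1}
=\prod_s\Biggl(\ \prod_{1\leq j<i\leq d_s}\frac{x^{(s)}_j}{x^{(s)}_i}\cdot
\prod_{j=1}^{d_s}\prod_{i=1}^{h_s(j)}\frac{x^{(s)}_j}{x^{(s-1)}_i}\Biggr).
\end{equation}

\subsection{The open cell}\label{SS:cell}
Let $U^-\subset G$ be the lower unitriangular subgroup. Then
$X^\circ=U^-\times\fn$ is a dense open subset of $X$. It is an affine space,
whose coordinates $z_1,\ldots,z_D$ are the entries of the $g_s$ below the
diagonal and the entries of the $A_s$ left free by~\eqref{E:stair}. Invertible
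functions on $X^\circ$ are constant. So we can scale the isomorphism
$\omega_X^{-1}\simeq\CO(\bkappa)$ in such a way that a function $F$ of weight
$x^\bkappa$ corresponds over $X^\circ$ to
$F|_{U^-\times\fn}\cdot(dz)^{-1}$, where $dz=dz_1\wedge\ldots\wedge dz_D$.

\section{Frobenius splitting of $\tF$}\label{S:split}

Let $\Fr$ denote the absolute Frobenius morphism. A variety $Y$ is
\emph{Frobenius split} if there is an $\CO_Y$-linear map $\Fr_*\CO_Y\to\CO_Y$
taking $1$ to $1$. In this section we prove

\begin{Thm}\label{T:split}
For all $\bi$ and $\ba$, the varieties $X$ and $\tF$ are Frobenius split.
\end{Thm}

This contains Theorems~4.1 and~5.1 of~\cite{fi}. The splitting section is
defined in Section~\ref{SS:section}, after a lemma of linear algebra.

\subsection{Strings}\label{SS:strings}
Consider the cells $(i,j)$ of a square matrix. Let $Z$ be a set of cells
strictly below the main diagonal, closed under moving down and moving left.
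Let $S$ be the set of the remaining cells strictly below the main diagonal.

Whenever $(i,j)$ and $(i+1,j)$ both lie in $S$, so does $(i+1,j+1)$, and we
link $(i,j)$ to $(i+1,j+1)$. The links partition $S$ into diagonal segments,
which we call \emph{strings}; see Section~\ref{SS:example} for a picture. For a
string $\gamma$ and a matrix $M$, let $M_\gamma$ be the square submatrix whose
main diagonal is $\gamma$, and put $\Delta_\gamma(M)=\det M_\gamma$.

\begin{Lem}\label{L:minor}
If $M$ vanishes on $Z$, and $u,u'$ are upper triangular, then
\[
\Delta_\gamma(uMu')=\Delta_\gamma(M)\prod_{(i,j)\in\gamma}u_{ii}u'_{jj}.
\]
\end{Lem}

\begin{proof}
Let $\gamma$ run from $(i_0,j_0)$ to $(i_1,j_1)$. The cell $(i_1+1,j_1)$, if it
exists, lies in $Z$, since otherwise $\gamma$ would continue. The cell
$(i_0,j_0-1)$, if it exists, lies in $Z$ too: otherwise both it and
$(i_0-1,j_0-1)$ would lie in $S$, and $\gamma$ would start earlier. As $Z$ is
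closed under moving down and left, $M$ has the block form
\[
M=\begin{pmatrix}*&*&*\\0&M_\gamma&*\\0&0&*\end{pmatrix},
\]
where the outer blocks may be rectangular or empty. Therefore
$(uMu')_\gamma=u_IM_\gamma u'_J$, where $u_I$ and $u'_J$ are the principal
submatrices on $I=[i_0,i_1]$ and $J=[j_0,j_1]$.
\end{proof}

\subsection{An anticanonical section}\label{SS:section}
For $(g,A)\in G\times\fn$ and $s\in\BZ/r\BZ$ we form the square matrix of size
$d_s+d_{s-1}$
\[
M_s=\begin{pmatrix}g_s&0\\A_s&g_{s-1}^{-1}w\end{pmatrix},
\]
where $w$ is the antidiagonal permutation matrix of size $d_{s-1}$. It vanishes
on the set $Z_s=\{(d_s+i,j)\colon j\leq d_s,\ h_s(j)<i\leq d_{s-1}\}$, which is
closed under moving down and left by~\eqref{E:stair}. Let $S_s$ be the
corresponding set $S$. We define a regular function on $G\times\fn$ by
\begin{equation}\label{E:f}
f=\prod_s\ \prod_{\text{strings }\gamma\subset S_s}\Delta_\gamma(M_s).
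\end{equation}

\begin{Prop}\label{P:f}
\textup{(a)} The function $f$ has weight $x^\bkappa$, so
$f\in\Gamma(X,\omega_X^{-1})$.

\textup{(b)} For a suitable lexicographic order, the leading term of
$f|_{U^-\times\fn}$ is $\pm z_1\cdots z_D$.
\end{Prop}

\begin{proof}
(a) An element $b\in B$ replaces $M_s$ by
\[
\begin{pmatrix}1&0\\0&b_{s-1}^{-1}\end{pmatrix}M_s
\begin{pmatrix}b_s&0\\0&1\end{pmatrix}.
\]
By Lemma~\ref{L:minor}, $\Delta_\gamma(M_s)$ has a weight, which is a product
over the cells of $\gamma$. A cell in position $(i,j)$ of the block $g_s$,
$A_s$ or $g_{s-1}^{-1}w$ contributes, respectively,
\begin{equation}\label{E:cells}
x^{(s)}_j,\qquad x^{(s)}_j/x^{(s-1)}_i\qquad\text{or}\qquad 1/x^{(s-1)}_i.
\end{equation}
The set $S_s$ consists of the positions $i>j$ in the first and third of these
blocks, and the positions $i\leq h_s(j)$ in the second. Multiplying over all
these cells and all $s$ we get~\eqref{E:kappa}.

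(b) For $g\in U^-$ the matrix $wg_{s-1}^{-1}w$ is upper unitriangular, and
\[
M_s=M'_s\begin{pmatrix}1&0\\0&wg_{s-1}^{-1}w\end{pmatrix},\qquad\text{where}
\quad M'_s=\begin{pmatrix}g_s&0\\A_s&w\end{pmatrix}.
\]
So $\Delta_\gamma(M_s)=\Delta_\gamma(M'_s)$ by Lemma~\ref{L:minor}. Each
coordinate occurs exactly once among the entries of $M'_1,\ldots,M'_r$. In
$M'_s$ the coordinates fill the cells of $S_s$ in the first $d_s$ columns, and
all other entries are constant. We number the coordinates $z_1>\ldots>z_D$ by
reading the matrices one after another, row by row from left to right, and we
order the monomials lexicographically.

A string $\gamma\subset S_s$ consists of some cells carrying coordinates,
followed by $k\geq0$ cells in the block $w$. Since $Z_s$ does not meet this
block, these $k$ cells, if any, run from its first column to its last row. They
span the lower left $k\times k$ corner of $w$, whose determinant is $\pm1$.

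Now put back the other cells of $\gamma$ one at a time, moving up and left.
At each step the new upper left entry $z$ is the greatest coordinate in the
enlarged submatrix, and occurs there once. So the new minor is $z$ times the
old one, plus a polynomial in smaller coordinates, and the leading term gets
multiplied by $z$. Thus the leading term of $\Delta_\gamma(M'_s)$ is, up to
sign, the product of the coordinates lying on $\gamma$. Every coordinate lies
on exactly one string, and (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:split}}\label{SS:proof}
A smooth variety carries the Cartier trace, an $\CO$-linear map
$\Fr_*\omega\to\omega$. On an open affine space with coordinates
$z_1,\ldots,z_D$ it takes $c\,m^p(z_1\cdots z_D)^{p-1}dz$ to $c^{1/p}m\,dz$ for
$c\in\sk$ and any monomial $m$, and it kills all other monomial
forms~\cite[Section~1.3]{bk}. Let $q=p^e$, $e\geq1$. Iterating the trace $e$
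times and twisting by $\omega_X^{-1}$ we obtain an $\CO_X$-linear map
\[
\Tr_q\colon\Fr^e_*\omega_X^{1-q}\to\CO_X.
\]
On $X^\circ$, in the trivialization by $dz$, it takes
$c\,m^q(z_1\cdots z_D)^{q-1}$ to $c^{1/q}m$ and kills all other monomials.

By Proposition~\ref{P:f}, $f^{q-1}$ is a section of $\omega_X^{1-q}$ with
leading term $(z_1\cdots z_D)^{q-1}$. A proper multiple of this monomial is
greater than it, and so does not occur in $f^{q-1}$. Hence
\begin{equation}\label{E:trace}
\Tr_q(f^{q-1})=1
\end{equation}
on $X^\circ$, and by density on $X$. Thus $\varphi(a)=\Tr_p(af^{p-1})$ is a
splitting of $X$. Since $\pi_*\CO_X=\CO_{\tF}$, the map $\pi_*\varphi$ is a
splitting of $\tF$. \qed

\subsection{An example}\label{SS:example}
Let $d_s=d_{s-1}=3$ and $h_s=(1,1,2)$. In the picture, the cells of $Z_s$ are
marked by $0$, and those of each string by the number of its last column. Next
to it are the five minors on $X^\circ$, with the index $s$ omitted and the
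leading terms written first.
\[
\left(\begin{array}{ccc|ccc}
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
5&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&5&\cdot&\cdot&\cdot&\cdot\\ \hline
1&2&5&\cdot&\cdot&\cdot\\
0&0&3&5&\cdot&\cdot\\
0&0&0&4&5&\cdot
\end{array}\right)\quad
\begin{aligned}
\Delta_1&=A_{11},\\
\Delta_2&=g_{31}A_{12}-g_{32}A_{11},\\
\Delta_3&=A_{23},\qquad\Delta_4=1,\\
\Delta_5&=-g_{21}g_{32}A_{13}+g_{21}A_{12}+g_{31}A_{13}-A_{11}.
\end{aligned}
\]

\section{Cohomology vanishing}\label{S:van}

We call $\bmu$ \emph{dominant} if $\mu^{(s)}_j\geq\mu^{(s)}_{j+1}$ for all $s$
and all $j<d_s$, and \emph{regular} if all these inequalities are strict.

\begin{Thm}\label{T:van}
For all $\bi,\ba$ and every dominant $\bmu$ we have $H^{>0}(X,\CO(\bmu))=0$,
both over $\sk$ and over $\BC$.
\end{Thm}

We use splitting along an ample divisor, as in~\cite{rr}. The divisor is found
by a triangularity argument familiar from Bott-Samelson varieties,
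cf.~\cite{lt04}.

\begin{Lem}\label{L:ample}
Some product $\tau$ of nonnegative powers of the minors in~\eqref{E:f} has
weight $x^\bnu$ with $\bnu$ regular.
\end{Lem}

\begin{proof}
Order the pairs $(s,j)$ as the vectors $v^{(s)}_j$ are ordered in the basis of
$\bV$. By the definition of $h_s$,
\begin{equation}\label{E:order}
(s-1,i)\ \text{ strictly precedes }\ (s,j)\ \text{ whenever }\ i\leq h_s(j).
\end{equation}
For $j<d_s$, the lowest cell of $S_s$ in column $j$ is $(d_s+h_s(j),j)$. It
ends a string, whose minor we denote by $f_{s,j}$. By~\eqref{E:cells}
and~\eqref{E:order}, the weight of $f_{s,j}$ is $x^{(s)}_j$ times a Laurent
monomial in strictly earlier variables. So multiplying a function of weight
$x^\bnu$ by $f_{s,j}$ raises $\nu^{(s)}_j$ by one and leaves all later entries
of $\bnu$ unchanged.

Start from $\tau=1$ and run through the pairs $(s,j)$ with $j<d_s$ from the
last to the first. At each pair, multiply $\tau$ by a power of $f_{s,j}$ large
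enough to get $\nu^{(s)}_j>\nu^{(s)}_{j+1}$. The inequalities obtained before
involve only later entries, so they are preserved.
\end{proof}

\subsection{Proof of Theorem~\ref{T:van}}
Let $i>0$. We first work over $\sk$. If $\bmu$ is regular, then $\CO(\bmu)$ is
ample on $G/B$. As $X$ is a closed subvariety of $G/B\times\bE$, Serre's theorem
over the affine base $\bE$ gives $H^i(X,\CO(q\bmu))=0$ for large $q=p^e$. By
Theorem~\ref{T:split} and the projection formula, $\CO(\bmu)$ is a direct
summand of $\Fr^e_*\CO(q\bmu)$. Hence $H^i(X,\CO(\bmu))=0$.

Now let $\bmu$ be dominant, and take $\tau$ and $\bnu$ from
Lemma~\ref{L:ample}. For large $q=p^e$ we have $f^{q-1}=\tau\tau'$, where
$\tau'$ is again a product of minors, and is a section of
$\omega_X^{1-q}\otimes\CO(-\bnu)$. By~\eqref{E:trace}, the composition
\[
\CO_X\xrightarrow{\ 1\mapsto\tau\ }\Fr^e_*\CO(\bnu)
\xrightarrow{\ \tau'\ }\Fr^e_*\omega_X^{1-q}\xrightarrow{\ \Tr_q\ }\CO_X
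\]
is the identity. Tensoring with $\CO(\bmu)$, we see that $H^i(X,\CO(\bmu))$
embeds into $H^i(X,\CO(q\bmu+\bnu))$. The latter is zero because $q\bmu+\bnu$
is regular.

Finally, over any field,
\begin{equation}\label{E:sym}
H^\bullet(X,\CO(\bmu))=\bigoplus_{k\geq0}
H^\bullet\bigl(G/B,\,(G\times^B\Sym^k\fn^\vee)\otimes\CO(\bmu)\bigr).
\end{equation}
Each vector bundle on the right is defined on the flag scheme over $\BZ$. So
the vanishing over $\sk$ implies the vanishing over $\BC$ by semicontinuity.
\qed

\begin{Rem}
Of the functions $h_s$ we have used only~\eqref{E:stair} to split $X$, and
only~\eqref{E:stair} and~\eqref{E:order} for the vanishing. For $r=1$ the proof
therefore applies to any $B$-stable space $\fn$ of strictly upper triangular
matrices. This recovers the Chen-Haiman vanishing proved in~\cite{ka}.
\end{Rem}

\subsection{Kostka-Shoji polynomials}
We work over $\BC$. Let $\bi$ be the sequence $(r,r-1,\ldots,1)$ repeated $N$
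times, and let $\ba=(1,\ldots,1)$. Then $P=B$, and $X=\tF$ is the variety $\TB$
of~\cite{fi}. In the ordered basis of $\bV$, the space $\fn$ is spanned by the
matrix units $E_{mn}$ with $1\leq m<n\leq rN$ and $n-m\equiv1\pmod r$. We give
the coordinate dual to $E_{mn}$ the degree $t_m$, with the index read modulo
$r$; this multigrading is $B$-invariant. Write $x_{r(j-1)+s}=x^{(s)}_j$, and
define $\brho$ by $\rho^{(s)}_j=N+1-j$. For dominant $\blambda,\bmu$, the
polynomials $K_{\blambda\bmu}(t_1,\ldots,t_r)$ of~\cite{fi} are given by
\[
\sum_\alpha L^\alpha x^\alpha=\prod_{E_{mn}\in\fn}\frac1{1-t_mx_m/x_n},\qquad
K_{\blambda\bmu}=\sum_{\sigma\in\mathfrak S_N^r}(-1)^\sigma
L^{\sigma(\blambda+\brho)-\brho-\bmu}.
\]

\begin{Cor}
The polynomial $K_{\blambda\bmu}$ is the multigraded multiplicity of the
irreducible $G$-module $V^\blambda=\Gamma(G/B,\CO(\blambda))$ in
$\Gamma(\TB,\CO(\bmu))$. In particular,
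$K_{\blambda\bmu}\in\BN[t_1,\ldots,t_r]$.
\end{Cor}

\begin{proof}
We compute the Euler characteristic as in~\cite{br},~\cite{fi}. In each
multidegree, $G\times^B\Sym\fn^\vee$ is filtered by line bundles, and
$\CO(\alpha)$ occurs with multigraded multiplicity $L^\alpha$. By the
Borel-Weil-Bott theorem, the multiplicity of $V^\blambda$ in
$\chi(G/B,\CO(\bmu+\alpha))$ is $(-1)^\sigma$ if
$\bmu+\alpha+\brho=\sigma(\blambda+\brho)$, and is zero if there is no such
$\sigma$. So $K_{\blambda\bmu}$ is the multiplicity of $V^\blambda$ in the Euler
characteristic of~\eqref{E:sym}. By Theorem~\ref{T:van}, only $H^0$ contributes.
\end{proof}

\end{document}
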